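\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A direct solution of Markov's problem for free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the theorem of Shakhmatov and Ya\~nez that unconditionally closed subsets of free groups are algebraic. The proof defines one explicit norm on the whole group, whatever its rank. It shows more: each point in the Zariski closure of a set is the limit of a sequence from this set in a suitable metrizable group topology. The same argument applies to the free groups of every variety of groups.
\end{abstract}

\maketitle

\section{Introduction and main results}

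Fix a group $G$ with identity $1$ and a variable $x$. An element $w$ of the free product $G*\langle x\rangle$ is a word in $x$ with coefficients in $G$, and we write $w(g)\in G$ for its value at $x=g$. The sets
$$
E_w=\{g\in G: w(g)=1\},\qquad w\in G*\langle x\rangle,
$$
form a subbase for the closed sets of the \emph{Zariski\/} (or \emph{verbal\/} \cite{Bryant}) topology $\mathfrak{Z}_G$. Its closed sets are called \emph{algebraic}. A set that is closed in all Hausdorff group topologies on $G$ is called \emph{unconditionally closed}, and such sets are the closed sets of the \emph{Markov\/} topology $\mathfrak{M}_G$. The map $g\mapsto w(g)$ is continuous in any group topology, so $\mathfrak{Z}_G\subseteq\mathfrak{M}_G$.

The question whether these two topologies are always equal goes back to Markov \cite{Markov45}, who proved that they are equal for countable groups \cite{Markov46}. Equality also holds for abelian groups and direct sums of countable groups \cite{Sipacheva, DS_R}, and for symmetric groups \cite{BGP}. It fails in general, by an example of Hesse \cite{Hesse}. The case of free groups was raised by Dikranjan and Shakhmatov \cite[Question 39]{DS-OPIT2} and settled by Shakhmatov and Ya\~nez.

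\begin{theorem}[{\cite[Theorem 1.3]{SY}}]
\label{main:theorem}
If $G$ is a free group of arbitrary rank, then all unconditionally closed subsets of $G$ are algebraic; that is, $\mathfrak{Z}_G=\mathfrak{M}_G$.
\end{theorem}

The proof in \cite{SY} rests on four earlier results: Markov's theorem for countable groups, a reflection principle formulated in terms of clubs \cite[Corollary 5.3]{DS_R}, a reduction of the extension problem for group topologies to the metric case \cite[Theorem 3.9]{DS_R}, and Slutsky's theorem on free products of Polish groups \cite{Slutsky}. A shorter variant, suggested by Peng \cite[Remark 4.4]{SY}, replaces the last two by Graev's theorem on free products of topological groups \cite{Graev}.

Our proof uses none of these results, and it needs nothing about free groups beyond reduced words and the universal property. It yields the following stronger statement.

\begin{theorem}
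\label{metric:theorem}
Let $A$ be a subset of a free group $G$, and let $a$ be a point in the Zariski closure of $A$. Then $G$ has a metrizable group topology in which some sequence of elements of $A$ converges to $a$.
\end{theorem}

Both theorems are proved in Section \ref{section:proof}.

Several ideas below come from earlier work. The recursive choice of a sequence $(s_n)$ that avoids finitely many equations at each step is Markov's \cite{Markov46}, and so is the use of seminorms that are small on conjugates of $s_n$. Sipacheva \cite{Sipacheva}, whose paper includes an account of Markov's construction, ran this recursion in an uncountable group while collecting the supports of the chosen elements. Lemma \ref{sequence:lemma} is her version, adapted to free groups. The renaming of letters in Lemma \ref{retraction:lemma} is a variant of the one in \cite[Lemma 3.3]{SY}. Defining a norm as an infimum over factorizations is a standard device.

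The simplification has two sources. First, we replace Markov's family of seminorms on a countable group by a single norm on all of $G$, which charges $(1+|g|)/n$ for the conjugate $gs_ng^{-1}$. Here $|g|$ is a weighted word length. Second, we rename letters \emph{into\/} the countable subgroup produced by the recursion, rather than into a larger free group. As a result, no topology ever has to be extended from a subgroup or to a free product.

The paper proceeds as follows. Section \ref{section:sequence} constructs the sequence and the weighted length. Section \ref{section:norm} defines the norm and shows that it vanishes only at the identity (Lemma \ref{positive:lemma}), which is the main step. The two theorems are deduced in Section \ref{section:proof}. Section \ref{section:varieties}, which is not needed for them, carries the argument over to free groups in varieties.

We write $F(X)$ for the free group with basis $X$, and regard $F(Y)$ as a subgroup of $F(X)$ when $Y\subseteq X$. The \emph{letters\/} of $g\in F(X)$ are the elements of $X$ that occur in its reduced word.

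\section{A sequence and a weighted word length}
\label{section:sequence}

In this section and the next, $G=F(X)$ and $S$ is a subset of $G$ whose Zariski closure contains $1$.

\begin{lemma}
\label{sequence:lemma}
There are finite subsets $X_1\subseteq X_2\subseteq\dots$ of $X$ and elements $s_1,s_2,\ldots$ of $S$ such that, for every $n\ge 1$:
\begin{itemize}
\item[(a)] $s_n\in F(X_{n+1})$, and $X_{n+1}\neq X_n$ unless $X_n=X$;
\item[(b)] if $w\in G*\langle x\rangle$ is a product of at most $3n$ elements of $X_n\cup\{s_1,\dots,s_{n-1},x\}$ and their inverses, then $w(s_n)=1$ implies $w(1)=1$.
\end{itemize}
\end{lemma}

\begin{proof}
Start with $X_1=\emptyset$, and suppose that $X_n$ and $s_1,\dots,s_{n-1}$ have been chosen. There are only finitely many words $w$ as in (b). The union of the sets $E_w$, over those of them with $w(1)\neq 1$, is Zariski closed and misses $1$, so it does not contain $S$. Choose $s_n\in S$ outside this union. To obtain $X_{n+1}$, add to $X_n$ the letters of $s_n$ and, if $X_n\neq X$, one element of $X\setminus X_n$.
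\end{proof}

Fix these sets and elements, and put $Z=\bigcup_n X_n$. By (a), every $s_n$ lies in $F(Z)$, and $Z$ is infinite unless $Z=X$.

\begin{definition}
\label{def:length}
The \emph{weight\/} of $y\in Z$ is the least $n$ with $y\in X_n$, and the weight of $y\in X\setminus Z$ is $1$. For $g\in G$, let $|g|$ be the sum of the weights of the letters in the reduced word of $g$, counted with multiplicity.
\end{definition}

Clearly $|g^{-1}|=|g|$ and $|gh|\le|g|+|h|$, while $|g|\ge 1$ for $g\neq 1$. Moreover,
\begin{equation}
\label{short:words}
\text{each $g\in F(Z)$ with $|g|\le n$ is a product of at most $|g|$ elements of $X_n\cup X_n^{-1}$.}
\end{equation}

\begin{lemma}
\label{retraction:lemma}
For every $h\in G\setminus\{1\}$ there are a homomorphism $r:G\to F(Z)$ fixing $F(Z)$ pointwise and an integer $m\ge 1$ such that $r(h)\neq 1$ and $|r(g)|\le m|g|$ for all $g\in G$.
\end{lemma}

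\begin{proof}
Let $y_1,\dots,y_p$ be the distinct letters of $h$ outside $Z$. If $p>0$, then $Z$ is infinite, so we can choose distinct $z_1,\dots,z_p\in Z$ that are not letters of $h$. Let $r$ fix $Z$ pointwise, send each $y_j$ to $z_j$, and send all other elements of $X$ to $1$. Since $r$ renames the letters of $h$ injectively, $r(h)\neq 1$. Take any $m\ge 1$ that bounds the weights of $z_1,\dots,z_p$. Applying $r$ letter by letter multiplies the total weight of a word by at most $m$.
\end{proof}

\section{A norm on the free group}
\label{section:norm}

\begin{definition}
An \emph{expansion\/} of $h\in G$ is a factorization
$$
h=\prod_{i=1}^k g_i s_{n_i}^{\varepsilon_i} g_i^{-1},
\qquad\text{where } k\ge 0,\ g_i\in G,\ n_i\ge 1,\ \varepsilon_i=\pm1 .
$$
We call the $g_i$ its \emph{conjugators\/} and the number
$$
\sum_{i=1}^k\frac{1+|g_i|}{n_i}
$$
its \emph{cost}. Let $\|h\|$ be the infimum of the set consisting of the number $1$ and the costs of all expansions of $h$.
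\end{definition}

\begin{lemma}
\label{norm:lemma}
For all $g,h\in G$ and $n\ge 1$:
\begin{itemize}
\item[(i)] $\|1\|=0$, $\|h^{-1}\|=\|h\|$ and $\|gh\|\le\|g\|+\|h\|$;
\item[(ii)] $\|ghg^{-1}\|\le(1+|g|)\,\|h\|$;
\item[(iii)] $\|s_n\|\le 1/n$.
\end{itemize}
\end{lemma}

\begin{proof}
The empty expansion has cost $0$, inverting an expansion preserves its cost, and concatenating two expansions adds their costs. Conjugating an expansion by $g$ multiplies its cost by at most $1+|g|$, because $1+|gg_i|\le(1+|g|)(1+|g_i|)$. This gives (i) and (ii), the inequalities being trivial when a norm on the right-hand side equals $1$. For (iii), use the expansion with one factor and conjugator $1$.
\end{proof}

\begin{lemma}
\label{positive:lemma}
$\|h\|>0$ for every $h\in G\setminus\{1\}$.
\end{lemma}

\begin{proof}
Take $r$ and $m$ from Lemma \ref{retraction:lemma}, and put $f=r(h)\in F(Z)\setminus\{1\}$. Since $r$ fixes every $s_n$, it turns an expansion of $h$ of cost $c$ into an expansion of $f$ with conjugators in $F(Z)$ and cost at most $mc$. We show that every expansion of $f$ with conjugators in $F(Z)$ costs at least $1/|f|$. This will give $\|h\|\ge 1/(m|f|)$.

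Suppose not. Among the expansions
$$
f=\prod_{i=1}^k g_i s_{n_i}^{\varepsilon_i} g_i^{-1}
$$
with conjugators in $F(Z)$ and cost less than $1/|f|$, choose one with the smallest $k$. Then $k\ge1$, as $f\neq 1$. Put $n=\max_i n_i$ and $L=\sum_i(1+|g_i|)$. The cost is at least $L/n$, so $L\,|f|<n$. Since $L\ge 1$ and $|f|\ge 1$, we get $L<n$ and $|f|<n$.

Let $t_i=x$ if $n_i=n$, and $t_i=s_{n_i}$ if $n_i<n$. By \eqref{short:words}, applied to $f$ and to each $g_i$, the word
$$
w=f^{-1}\prod_{i=1}^k g_i t_i^{\varepsilon_i} g_i^{-1}\in G*\langle x\rangle
$$
is a product of at most $|f|+2L<3n$ elements of $X_n\cup\{s_1,\dots,s_{n-1},x\}$ and their inverses. As $w(s_n)=1$, Lemma \ref{sequence:lemma}(b) gives $w(1)=1$. In other words, deleting all factors with $n_i=n$ leaves an expansion of $f$. It has fewer factors and smaller cost, contrary to the choice of $k$.
\end{proof}

\section{Proofs of Theorems \ref{main:theorem} and \ref{metric:theorem}}
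\label{section:proof}

\noindent
{\bf Proof of Theorem \ref{metric:theorem}:}
Left translations permute the sets $E_w$, because $bE_w$ is the solution set of $w(b^{-1}x)=1$. Hence $1$ lies in the Zariski closure of $S=a^{-1}A$. Let $(s_n)$ and $\|\cdot\|$ be the sequence and the norm constructed above for this $S$. By Lemmas \ref{norm:lemma}(i) and \ref{positive:lemma}, $d(g,h)=\|g^{-1}h\|$ is a metric on $G$. By Lemma \ref{norm:lemma}(i),(ii), for all $g,h,u,v\in G$ we have
\begin{align*}
d(gh,uv)&=\|h^{-1}(g^{-1}u)h\cdot h^{-1}v\|\le(1+|h|)\,d(g,u)+d(h,v),\\
d(g^{-1},u^{-1})&=\|g(u^{-1}g)g^{-1}\|\le(1+|g|)\,d(g,u).
\end{align*}
Thus multiplication is continuous at $(g,h)$ and inversion is continuous at $g$, so $d$ defines a group topology. Finally, $as_n\in A$ and $d(a,as_n)=\|s_n\|\le 1/n$ by Lemma \ref{norm:lemma}(iii).
\qed

\medskip
\noindent
{\bf Proof of Theorem \ref{main:theorem}:}
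Let $A\subseteq G$ be unconditionally closed, and let $a$ lie in its Zariski closure. The topology given by Theorem \ref{metric:theorem} is a Hausdorff group topology, so $A$ is closed in it, and therefore $a\in A$. Hence $A$ is algebraic.
\qed

\section{Free groups in varieties}
\label{section:varieties}

\begin{theorem}
\label{variety:theorem}
Theorems \ref{main:theorem} and \ref{metric:theorem} hold for the free groups of every variety of groups.
\end{theorem}

\begin{proof}
Let $G$ be free with basis $X$ in a non-trivial variety, so that every map $X\to G$ extends to an endomorphism of $G$. For $Y\subseteq X$, read $F(Y)$ as the subgroup generated by $Y$. Reduced words were used in only three places, which we modify as follows.

(i) Fix a word representing each $g\in G$, and call the elements of $X$ occurring in it the letters of $g$.

(ii) In Definition \ref{def:length}, let $|g|$ be the least total weight of a word representing $g$. The three properties listed before \eqref{short:words} are again clear. If $g\in F(Z)$, then erasing the letters outside $Z$ from a word representing $g$ gives another such word, because the endomorphism that fixes $Z$ and kills $X\setminus Z$ fixes $g$. So a word of least weight for $g$ involves only $Z$, and \eqref{short:words} holds.

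(iii) In Lemma \ref{retraction:lemma}, let $\sigma$ be the automorphism of $G$ that interchanges $y_j$ and $z_j$ for each $j$ and fixes the rest of $X$. It agrees with $r$ on the letters of $h$, so $r(h)=\sigma(h)\neq 1$. The bound $|r(g)|\le m|g|$ follows by applying $r$ to a word of least weight for $g$.

The rest of Sections \ref{section:sequence}--\ref{section:proof} applies without change.
\end{proof}

Dikranjan and Shakhmatov asked whether $\mathfrak{Z}_G=\mathfrak{M}_G$ for all nilpotent groups $G$ \cite[Question 12.1]{DS_MZ}. Theorem \ref{variety:theorem} gives a partial answer.

\begin{corollary}
The Markov and Zariski topologies are equal on free nilpotent groups, free solvable groups and free Burnside groups of arbitrary rank.
\end{corollary}

\end{document}
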